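\documentclass[reprint,aps,prl,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\Zb}{\bar{\mathbb{Z}}_2}
\newcommand{\Fib}{\mathsf{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Perfect many-body scars and their protection by an alternating Fock skin effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Hermitian pumping in Fock space strengthens the scarred revivals of the PXP model, but these revivals remain imperfect and degrade with time and system size. Here we show how to remove both limitations. We give a closed-form, quasi-local dressing of the PXP spin-flip amplitudes, built from Fibonacci numbers, for which the forward scattering approximation is exact. The N\'eel state then revives with unit fidelity at every even system size. This includes the Hermitian point, where such a deformation had been suggested by numerics. We then prove that reversing the pumping twice per period protects the oscillations for an unlimited time. For pumping strength $u$ and any on-site disorder of small strength $W$, the imbalance oscillates with mean amplitude at least $1-O(W^2/u)$, uniformly in time and system size, when each reversal carries a random phase. Similar bounds hold for arbitrary finite-range perturbations and, on average over $u$, for strictly periodic reversal.
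\end{abstract}
\maketitle

{\bf\em Introduction.---}Interacting quantum systems usually forget their initial state. A prominent exception is the oscillation of the N\'eel state in Rydberg-blockaded chains~\cite{Bernien}, which is caused by quantum many-body scars (QMBSs) of the PXP model~\cite{Turner}. These oscillations decay for two reasons. The scarred subspace is only approximately invariant, and perturbations such as disorder couple it further to the rest of the spectrum.

Shen \emph{et al.}~\cite{Shen} showed numerically that both effects are reduced by a \emph{Fock skin effect}, in which asymmetric spin flips pump the wavefunction towards the N\'eel state (see also Ref.~\cite{Chen}). Bar~Lev, Halimeh and Lazarides~\cite{BarLev} traced such enhancements to an imaginary gauge transformation~\cite{HN} of a Hermitian chain. In their model, at fixed non-Hermiticity, the revivals still degrade with system size and eventually give way to thermalization.

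The intrinsic decay has also been attacked by deforming the Hamiltonian. Choi \emph{et al.}~\cite{Choi} found a quasi-local Hermitian deformation with nearly perfect revivals and suggested that an exact one exists. The evidence there and in Ref.~\cite{Bull} is numerical. Omiya and M\"uller~\cite{OM} obtained an exact tower of scars, but with a non-Hermitian counterterm. The forward scattering approximation (FSA) of the undeformed model has recently been solved~\cite{Pandey}, although its subspace is not invariant. Against perturbations, the known lower bounds on scar lifetimes are finite~\cite{LCM,Mao}. Driving~\cite{Maskara}, periodic measurements~\cite{Pav} and engineered loss~\cite{Wang,ON,Ccuiro} can stabilize scars. We know of no proof that they preserve the oscillations of a disordered chain for all times and sizes.

In this paper, we eliminate both sources of decay. We construct a Hermitian PXP chain with dressed amplitudes whose FSA is exact, so that its revivals are perfect with or without the skin effect (Theorem~1). We then prove that a skin effect of alternating direction keeps the oscillations alive forever under weak local perturbations, with bounds independent of system size (Theorem~2). All results are analytical. The longer steps are given in the Supplemental Material (SM).

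{\bf\em Fock skin effect in a dressed PXP chain.---}Take a ring of $L\ge4$ spins, with $L$ even. Let $\hat X_j,\hat Z_j$ be Pauli matrices and $\hat P_j=(1-\hat Z_j)/2$. The N\'eel state $\ket{\Zt}$ has its up spins on even sites, and $\ket{\Zb}$ has them on odd sites. The Hamming distance from $\ket{\Zt}$ is
\begin{equation}
\hat x=\sum_{j\ \rm even}\hat P_j+\sum_{j\ \rm odd}(1-\hat P_j),
\end{equation}
and the imbalance is $\hat I=1-2\hat x/L$. We consider
\begin{equation}\label{H0}
\hat H_0=\sum_j\hat J_j\,\hat P_{j-1}\hat X_j\hat P_{j+1}=\hat H^++\hat H^-,
\end{equation}
where $\hat H^\pm$ changes $\hat x$ by $\pm1$. The operator $\hat J_j$ is real, diagonal and independent of spin $j$, so $\hat H_0$ is Hermitian. A Fock skin effect of strength $u=\tanh\kappa$ is introduced by
\begin{equation}\label{Hu}
\hat H(u)=\frac{(1-u)\hat H^++(1+u)\hat H^-}{\sqrt{1-u^2}}
=e^{-\kappa\hat x}\hat H_0e^{\kappa\hat x}.
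\end{equation}
For $\hat J_j=1$ this is, up to normalization, the model of Ref.~\cite{Shen} with pumping on both sublattices (model $c$ there). The last equality is the gauge transformation of Ref.~\cite{BarLev}.

Our choice of $\hat J_j$ uses the Fibonacci numbers, $\Fib_0=0$, $\Fib_1=1$, $\Fib_{k+1}=\Fib_k+\Fib_{k-1}$. Define
\begin{equation}
p_k=\Fib_{k-1},\qquad q_k=\tfrac12(\Fib_{k-1}+\Fib_{k+1}-1),
\end{equation}
so that $p_1=q_1=0$, and put $\nu_k=q_k/p_k$ for $k\ge2$. Let $a$ and $b$ be the distances from site $j$ to the first other up spin on its left and on its right. The projectors in Eq.~\eqref{H0} enforce $a,b\ge2$. We give $\hat J_j$ the value
\begin{equation}\label{J}
J(a,b)=(\nu_a+\nu_b)\sqrt{\frac{p_ap_b}{p_{a+b}}},
\end{equation}
or $\sqrt{2\nu_L}$ if all other spins are down. For example, $J(2,2)=\sqrt2$, $J(3,3)=3/\sqrt5$ and $J(2,4)=\sqrt{5/2}$.

This Hamiltonian has the same Fock-space graph as the PXP model and the same translation and reflection symmetries. All its amplitudes lie between $4/3$ and $2$, that is, within $20\%$ of a common value. Their dependence on spins beyond distance $r$ decays as $\varphi^{-r}$, where $\varphi$ is the golden ratio (SM, Sec.~SII).

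{\bf\em Perfect QMBS revivals.---}The FSA states~\cite{Turner} are the normalized vectors $\ket{x}\propto(\hat H^+)^x\ket{\Zt}$, $x=0,\dots,L$. We write $F(t)=|\avg{\Zt|\psi(t)}|^2/\avg{\psi(t)|\psi(t)}$ for the fidelity after a quench from $\ket{\Zt}$.

{\bf Theorem 1.} \emph{For every even $L\ge4$ and $|u|<1$, the FSA states span an invariant subspace of $\hat H(u)$, with}
\begin{equation}\label{fsa}
\begin{aligned}
\hat H^+\ket{x}&=\sqrt{(x+1)(L-x)}\,\ket{x+1},\\
\hat H^-\ket{x+1}&=\sqrt{(x+1)(L-x)}\,\ket{x}.
\end{aligned}
\end{equation}
\emph{The energies in this subspace are $-L,-L+2,\dots,L$. The state $\ket{\Zt}$ evolves exactly into $\ket{\Zb}$ at $t=\pi/2$, and}
\begin{equation}\label{F}
F(t)=\Big[1+\frac{1-u}{1+u}\tan^2t\Big]^{-L}.
\end{equation}
\emph{In particular, $F(m\pi)=1$ for every integer $m$.}

\emph{Proof.} The \emph{gaps} of a blockaded configuration $\sigma$ are the distances $k_i\ge2$ between its consecutive up spins. They sum to $L$. Assign $\sigma$ the weight $\omega(\sigma)=\prod_ip_{k_i}$, and assign the all-down configuration the weight $2q_L$. Following the square-root construction of Rokhsar and Kivelson~\cite{RK}, set
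\begin{equation}
\ket{\Phi_x}=\sum_{\sigma:\,x(\sigma)=x}\sqrt{\omega(\sigma)}\,\ket{\sigma}.
\end{equation}
Then $\ket{\Phi_0}=\ket{\Zt}$. We claim that
\begin{equation}\label{raise}
\hat H^+\ket{\Phi_{x-1}}=x\ket{\Phi_x}.
\end{equation}

Fix $\sigma$ in layer $x$. Its neighbors $\sigma'$ in layer $x-1$ arise by adding an up spin on an even site or removing one from an odd site. Equation~\eqref{raise} says that the numbers $\bra{\sigma}\hat H_0\ket{\sigma'}\sqrt{\omega(\sigma')/\omega(\sigma)}$ sum to $x$.

If $\sigma$ is all down, there are $L/2=x$ such numbers, each equal to $1$. Otherwise, by Eq.~\eqref{J}, splitting a gap $k$ into $a+b$ contributes $c_{ab}/p_k$, where $c_{ab}=q_ap_b+p_aq_b$. This vanishes for $a=1$ or $b=1$, as the blockade requires. Removing a spin between gaps $a$ and $b$ contributes $\nu_a+\nu_b$. This also holds for a lone up spin, with $a=b=L$. We assign $\nu_a$ and $\nu_b$ to the respective gaps, so that the whole sum becomes a sum over gaps.

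A gap of length $k$ has zero, one or two ends on odd sites. Its contribution is, respectively,
\begin{subequations}\label{gap}
\begin{align}
\frac1{p_k}\sum_{a,b\ \rm even}c_{ab}&=\frac k2-1,\\
\nu_k+\frac1{p_k}\sum_{a\ {\rm even},\ b\ \rm odd}c_{ab}&=\frac k2,\\
2\nu_k+\frac1{p_k}\sum_{a,b\ \rm odd}c_{ab}&=\frac k2+1.
\end{align}
\end{subequations}
The sums run over positive $a,b$ with $a+b=k$, and $k$ is odd in the middle line and even in the others. These identities are proved in Sec.~SI. Let $\sigma$ have $N_e$ up spins on even sites and $N_o$ on odd sites. Each up spin supplies two gap ends, so the total is $L/2-N_e+N_o=x$. This proves Eq.~\eqref{raise}.

Translation by one site preserves $\hat H_0$ and $\omega$ and sends $x$ to $L-x$. Hence $\hat H^-\ket{\Phi_{x+1}}=(L-x)\ket{\Phi_x}$. Since $\hat H^-=(\hat H^+)^\dagger$, the two relations give $\avg{\Phi_x|\Phi_x}=\binom Lx$, and Eq.~\eqref{fsa} follows. Thus $\hat H_0$ acts as $2\hat S^x$ for a spin $L/2$, which is the perfect-transfer chain of Ref.~\cite{Christandl}. By Eq.~\eqref{Hu},
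\begin{equation}
\ket{\psi(t)}=\sum_x\binom Lx^{1/2}(\cos t)^{L-x}(-ie^{-\kappa}\sin t)^x\ket{x},
\end{equation}
which gives the remaining statements. $\square$

The $L+1$ eigenstates have the defining features of QMBSs. Their entanglement entropy across any arc is at most $3\ln L$ (Sec.~SII). At $u=0$, the spin-$L/2$ representation gives $\avg{\hat I^2}=1/2+1/L$ in the zero-energy member of the tower. The infinite-temperature ensemble has the same energy but $\avg{\hat I^2}=O(1/L)$. Moreover, the su(2) relations fail outside the tower (Sec.~SII), so they do not come from a global algebra.

{\bf\em Robustness to disorder.---}We now add a static perturbation $\hat V=\sum_j\hat V_j$. Each $\hat V_j$ is Hermitian, acts on at most $R$ consecutive sites including $j$, and has norm at most $W$. It need not respect the blockade or any symmetry. We call $\hat V$ \emph{diagonal} if it is diagonal in the Fock basis. The on-site disorder $\sum_jh_j\hat Z_j$ of Ref.~\cite{Shen} is an example.

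For diagonal $\hat V$, a static skin effect reweights the Hermitian evolution only once, at the final time. This yields protection for times of order $u/W$, on average over the perturbation strength (Sec.~SV). To make the reweighting accumulate, we reverse the pumping every half period $\tau=\pi/2$, so that it always points towards the next N\'eel state.

Let $\ket{T_n}=\ket{\Zt}$ and $\hat d_n=\hat x$ for even $n$, and let $\ket{T_n}=\ket{\Zb}$ and $\hat d_n=L-\hat x$ for odd $n$. Thus $\hat d_n$ counts the spins that differ from the target $\ket{T_n}$. Starting from $\ket{\psi_0}=\ket{\Zt}$, the protocol is
\begin{equation}\label{protocol}
\ket{\psi_n}=e^{-i\theta_n\hat d_n}\,e^{-i\tau[\hat H((-1)^nu)+\hat V]}\ket{\psi_{n-1}}.
\end{equation}
The optional phase $\theta_n$ is one global pulse of a staggered field. No knowledge of $\hat V$ is used. With $I_n$ the normalized expectation of $\hat I$ in $\ket{\psi_n}$, we measure the oscillation by
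\begin{equation}
A_n=\frac{(-1)^n}{2}(I_n-I_{n-1}),\quad
\bar A_N=\frac1N\sum_{n=1}^N(-1)^nI_n .
\end{equation}
Both equal $1$ for perfect oscillations and tend to $0$ if the imbalance relaxes.

{\bf Theorem 2.} \emph{There are constants $C,W_0>0$, depending only on $R$, such that the following holds for every even $L\ge4$ and every $\hat V$ with $W\le W_0$.}

\emph{(a) Let $0<u\le3/4$, and let the $\theta_n$ be independent and uniform on $[0,2\pi)$. For every $n\ge2$,}
\begin{equation}\label{mainA}
\E_\theta A_n\ge1-C\Big(\frac{W^2}{u}+W\Big).
\end{equation}
\emph{The term linear in $W$ is absent if $\hat V$ is diagonal.}

\emph{(b) Let $\hat V$ be diagonal and all $\theta_n=0$. For every $N\ge1$ and $0<u_0<1$,}
\begin{equation}\label{mainB}
\int_0^{u_0}\frac{3u^2\,du}{u_0^3}\,\bar A_N(u)\ge1-C\frac{W^2}{u_0^2}.
\end{equation}
\emph{The same bound holds for $\liminf_{N\to\infty}\bar A_N(u)$.}

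Neither bound involves a disorder average, and neither depends on time or system size. Arbitrarily weak pumping therefore suffices, provided that $W\ll\sqrt u$ in (a) or $W\ll u_0$ in (b).

\emph{Proof.} We reduce all times to a single half period. Define
\begin{equation}
\hat U_n=\exp[-i\tau(\hat H_0+e^{\kappa\hat d_n}\hat Ve^{-\kappa\hat d_n})]
\end{equation}
and $f_n=\bra{T_n}\hat U_n\ket{T_{n-1}}$. Both depend only on the parity of $n$. Set
\begin{equation}\label{eta}
\eta=\ln\frac{\|\hat U_1\|\,\|\hat U_2\|}{|f_1f_2|}.
\end{equation}
For diagonal $\hat V$, the matrix $\hat U_1=\hat U_2$ is unitary and symmetric. Then $e^{-\eta}$ is the probability of one Hermitian transfer $\Zt\to\Zb$. Using Theorem~1, we show in Sec.~SIII that
\begin{equation}\label{etabound}
\eta\le C'L\,(W^2+uW)
\end{equation}
for $W\le W_0$ and $u\le3/4$, and that $\eta\le C'LW^2$ for diagonal $\hat V$ and any $u$.

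The Hamiltonian step in Eq.~\eqref{protocol} equals $e^{-\kappa\hat d_n}\hat U_ne^{\kappa\hat d_n}$. Since $\hat d_n+\hat d_{n-1}=L$, induction gives $\ket{\psi_n}\propto e^{\kappa\hat d_n}\ket{\phi_n}$, where $\ket{\phi_0}=\ket{\Zt}$ and
\begin{equation}\label{phi}
\ket{\phi_n}=z_n^{\hat d_n}\hat U_n\ket{\phi_{n-1}},\qquad z_n=e^{-2\kappa-i\theta_n}.
\end{equation}
In the normalized state $\ket{\psi_n}$, we have $\avg{e^{2\kappa\hat d_n}}=\|\hat U_n\phi_{n-1}\|^2/\|e^{\kappa\hat d_n}\phi_n\|^2$. Jensen's inequality and $\hat d_n\ge0$ then give
\begin{equation}\label{loss}
\kappa\avg{\hat d_n}\le\ln\|\hat U_n\|+\ln\|\phi_{n-1}\|-\ln\|\phi_n\| .
\end{equation}
Errors can thus be present only if the norm of $\ket{\phi_n}$ is being lost.

We bound this loss by subharmonicity, as in Herman's method for Lyapunov exponents~\cite{Herman}. The vector $\ket{\phi_n}$ is polynomial in each $z_k$, so $\ln\|\phi_n\|$ is subharmonic in each $z_k$. Its average over $\theta_1,\theta_2$ is therefore at least its value at $z_1=z_2=0$. At $z_k=0$, the operator $z_k^{\hat d_k}$ is the projector onto $\ket{T_k}$. Hence
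\begin{equation}
\ket{\phi_n}\big|_{z_1=z_2=0}=f_1f_2\;z_n^{\hat d_n}\hat U_n\cdots z_3^{\hat d_3}\hat U_3\ket{\Zt},
\end{equation}
which has the same distribution as $f_1f_2\ket{\phi_{n-2}}$. It follows that
\begin{equation}
\E_\theta\ln\|\phi_n\|\ge\ln|f_1f_2|+\E_\theta\ln\|\phi_{n-2}\|.
\end{equation}
Add Eq.~\eqref{loss} for steps $n-1$ and $n$, and use $A_n=1-(\avg{\hat d_{n-1}}+\avg{\hat d_n})/L$. This yields
\begin{equation}\label{genA}
\E_\theta A_n\ge1-\frac{\eta}{\kappa L}.
\end{equation}
Without the phases, an average along the real $z$ axis replaces the circular one. For diagonal $\hat V$, Sec.~SIV gives
\begin{equation}\label{genB}
\int_0^{u_0}\frac{3u^2\,du}{u_0^3}\,\bar A_N(u)\ge1-\frac{3\eta}{u_0^2L},
\end{equation}
and likewise for the lower limit. Inserting the bounds on $\eta$ and $\kappa\ge u$ completes the proof. $\square$

Equations~\eqref{genA} and~\eqref{genB} use neither the form of $\hat J_j$, nor the value of $\tau$, nor the smallness of $W$. They therefore also hold for the undressed chain of Ref.~\cite{Shen} at any disorder strength. There, the quality of the first transfer bounds the amplitude of all later oscillations. The dressing~\eqref{J} makes $\eta$ vanish in the clean chain, which is what allows $u$ to be arbitrarily small. Hermiticity of $\hat H_0$ matters here, because $\eta$ contains the norms $\|\hat U_n\|$.

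{\bf\em Realization by postselection.---}For diagonal $\hat V$, Eq.~\eqref{phi} is itself an implementation. One evolves with the Hermitian Hamiltonian $\hat H_0+\hat V$ and applies $z_n^{\hat d_n}$ after every half period. This operator is a product over sites. It is the no-loss outcome of a weak loss pulse acting on the spin state opposite to the target. Applying the last pulse at half strength prepares $\ket{\psi_n}$.

The success probability $\mathcal P_n$ is at least $\|\phi_n\|^2$. Setting all $z_k=0$ in the argument above gives
\begin{equation}
\E_\theta\ln\mathcal P_n\ge-n\eta\ge-C'W^2Ln .
\end{equation}
The cost can thus be exponential in the space-time volume, but its rate is at most quadratic in the disorder. It vanishes in the clean chain.

{\bf\em Discussion.---}We have given a quasi-local Hermitian deformation of the PXP model with exactly perfect N\'eel revivals, and have proved that an alternating Fock skin effect protects its oscillations at all times and sizes. The enhancement observed in Ref.~\cite{Shen} for short chains is thereby replaced by unit fidelity in the clean chain and by an infinite lifetime under disorder.

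Several questions remain open. Our dressing differs from the weaker, numerically optimized one of Ref.~\cite{Choi}, and we do not show that the latter can be made exact. Nor do we prove that the eigenstates outside the tower are thermal. Theorem~2 requires time-dependent pumping and postselection. It controls the density of errors rather than the global fidelity, and it averages over either the phases or $u$. It would be interesting to remove this average, and to find an analog of Eq.~\eqref{gap} in two dimensions.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\begin{quote}
\small We give (SI) the proof of the gap identities; (SII) properties of the amplitudes and of the tower; (SIII) the bound on a single perturbed transfer; (SIV) the proof for strictly periodic pumping; and (SV) a bound for static pumping.
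\end{quote}

\section*{SI. Proof of the gap identities}

The Fibonacci recursion gives
\begin{equation}
\sum_{k\ge1}p_ks^k=\frac{s^2}{1-s-s^2},\qquad
\sum_{k\ge1}q_ks^k=\frac12\Big[\frac{s+2s^2}{1-s-s^2}-\frac{s}{1-s}\Big].
\end{equation}
Put $y=s^2$ and $D=(1-s-s^2)(1+s-s^2)=1-3y+y^2$. The even and odd parts of the two series are
\begin{equation}
p_e=\frac{y(1-y)}{D},\quad p_o=\frac{sy}{D},\quad
q_e=\frac{y(2-2y+y^2)}{2(1-y)D},\quad q_o=\frac{sy(3-2y)}{2(1-y)D}.
\end{equation}
Let $\vartheta=\frac s2\frac{d}{ds}$, which multiplies the coefficient of $s^k$ by $k/2$. Multiplying out the left sides and differentiating the right sides, we find
\begin{align}
2q_ep_e&=\frac{y^2(2-2y+y^2)}{D^2}=(\vartheta-1)p_e,\\
q_o+q_ep_o+p_eq_o&=\frac{sy\,(3-6y+2y^2+y^3)}{2(1-y)D^2}=\frac{sy\,(3-3y-y^2)}{2D^2}=\vartheta p_o,\\
2q_e+2q_op_o&=\frac{y\,(2-8y+12y^2-7y^3+y^4)}{(1-y)D^2}=\frac{y\,(2-6y+6y^2-y^3)}{D^2}=(\vartheta+1)p_e .
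\end{align}
The coefficients of $s^k$, divided by $p_k$, are the three lines of Eq.~\eqref{gap}.

As an illustration, take $L=6$. Layer $1$ has three configurations of weight $p_2p_4=2$. Layer $2$ has three of weight $p_6=5$. Layer $3$ has three of weight $p_3^2=1$ and the all-down configuration, of weight $2q_6=17$. The totals are $6$, $15$ and $20$, in agreement with $\avg{\Phi_x|\Phi_x}=\binom6x$.

\section*{SII. Properties of the amplitudes and of the tower}

\emph{Size of the amplitudes.} Let $\rho_k=\Fib_k/\Fib_{k-1}$. The addition formula $\Fib_{a+b-1}=\Fib_a\Fib_b+\Fib_{a-1}\Fib_{b-1}$ gives
\begin{equation}\label{Jrho}
J(a,b)=\frac{\nu_a+\nu_b}{\sqrt{1+\rho_a\rho_b}},\qquad \nu_k=1+\frac{\Fib_k-1}{2\Fib_{k-1}} .
\end{equation}
For $k=2,3,4$ we have $(\rho_k,\nu_k)=(1,1)$, $(2,\frac32)$, $(\frac32,\frac32)$. For $k\ge5$ we have $\frac85\le\rho_k\le\frac53$ and $\frac53\le\nu_k\le\frac{11}6$. Inserting these four cases for $a$ and $b$ gives $3/\sqrt5\le J(a,b)<2$. The remaining amplitude $\sqrt{2\nu_L}$ lies in $[\sqrt3,\sqrt{11/3}]$.

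\emph{Quasi-locality.} By Binet's formula, $\rho_k=\varphi+O(\varphi^{-k})$ and $\nu_k=1+\varphi/2+O(\varphi^{-k})$. Let $\hat h_j$ be the $j$th term of Eq.~\eqref{H0}. For $1\le r<L/2$, define $\hat h_j^{(r)}$ by setting $a=\infty$ in Eq.~\eqref{Jrho} if there is no up spin within distance $r$ on the left, and likewise for $b$. This operator acts within distance $r$ of $j$, and $\|\hat h_j-\hat h_j^{(r)}\|=O(\varphi^{-r})$ uniformly in $L$. Telescoping in $r$ writes $\hat H_0$ as an exponentially decaying interaction on the full space $(\mathbb C^2)^{\otimes L}$.

\emph{Entanglement.} Consider any state $\sum_x\gamma_x\ket{\Phi_x}$ and any proper arc. Classify the configurations of the arc by the positions of their first and last up spins and by their contribution to $x$. The all-down configuration forms its own class. There are at most $L^3$ classes. Within a class, the amplitude $\gamma_{x(\sigma)}\sqrt{\omega(\sigma)}$ is a function of the gaps inside the arc times a function of the spins outside it. The Schmidt rank is therefore at most $L^3$, and the entropy is at most $3\ln L$.

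\emph{No global su(2).} Let $L\ge6$. Layer $1$ consists of the $L/2$ states with one even spin turned down. From these, $\hat H^+$ can only turn down a second even spin. The squared amplitude is $5/2$ if the two are consecutive even sites, and $2$ otherwise. A normalized plane wave $\ket\chi$ in layer $1$ with momentum $Q\ne0$ per two sites therefore satisfies $\hat H^-\ket{\chi}=0$ and
\begin{equation}
\|\hat H^+\chi\|^2=2\Big(\frac L2-2\Big)+\frac12(2+2\cos Q)=L-3+\cos Q .
\end{equation}
The relation $[\hat H^+,\hat H^-]=2\hat x-L$, which holds on the tower, would require the value $L-2$.

\section*{SIII. Bound on a single perturbed transfer}

We prove Eq.~\eqref{etabound} by a cluster expansion. Related expansions of Loschmidt echoes appear in Ref.~\cite{WA}. Fix $n\in\{1,2\}$ and write $\tilde V=e^{\kappa\hat d_n}\hat Ve^{-\kappa\hat d_n}=\sum_j\tilde V_j$. Since $\hat d_n$ is a sum of single-site projectors, $\tilde V_j$ has the same support as $\hat V_j$. Any operator $O$ with this support obeys $\|[\hat d_n,O]\|\le R\|O\|$. For $u\le3/4$ we have $\kappa\le4u/3\le1$, so
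\begin{equation}
\|\tilde V_j\|\le e^RW,\qquad W':=\max_j\|\tilde V_j-\hat V_j\|\le(e^{\kappa R}-1)W\le\tfrac43e^RuW .
\end{equation}
For diagonal $\hat V$ we have $\tilde V=\hat V$ for all $u$, and we take $W'=0$. The anti-Hermitian part of $\tilde V$ has norm at most $LW'$, which gives
\begin{equation}\label{normU}
\ln\|\hat U_n\|\le\tau LW' .
\end{equation}

For complex $\lambda$, define the entire function
\begin{equation}\label{dyson}
f(\lambda)=\bra{T_{n-1}}e^{i\tau\hat H_0}e^{-i\tau(\hat H_0+\lambda\tilde V)}\ket{T_{n-1}}
=\bra{T_{n-1}}\mathcal T e^{-i\lambda\int_0^\tau\tilde V(t)\,dt}\ket{T_{n-1}},
\end{equation}
where $\tilde V(t)=e^{it\hat H_0}\tilde Ve^{-it\hat H_0}$. By Theorem~1 and translation symmetry, $e^{-i\tau\hat H_0}\ket{T_{n-1}}$ equals $\ket{T_n}$ up to a phase. Hence $|f(1)|=|f_n|$, while $f(0)=1$. We use two standard results.

(i) \emph{Lieb--Robinson bound}~\cite{NSY}. For an exponentially decaying interaction, there are $C_1,\mu>0$, independent of $L$, such that $\tilde V_j(t)=\sum_{r\ge0}V_{jr}(t)$ for $0\le t\le\tau$. Here $V_{jr}(t)$ acts on the set $B_{jr}$ of sites within distance $r$ of $j$, and $\|V_{jr}(t)\|\le C_1We^{-\mu r}$. In our case the constants depend only on $R$.

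(ii) \emph{Koteck\'y--Preiss criterion}~\cite{KP}. Let $\mathcal Z=\sum\prod_i\zeta(\Gamma_i)$, where the sum is over families of pairwise disjoint subsets of $L$ sites. Suppose that for some $\alpha>0$ and every site $j$, $\sum_{\Gamma\ni j}|\zeta(\Gamma)|e^{\alpha|\Gamma|}\le\alpha$. Then $\mathcal Z\neq0$, the cluster series for $\ln\mathcal Z$ converges absolutely, and $|\ln\mathcal Z|\le\alpha L$.

Insert (i) into the Dyson series~\eqref{dyson}. For a set $\mathcal S$ of labels $(j,r)$, let $g(\mathcal S)$ be the sum of the terms in which exactly these labels occur, each at least once. Then
\begin{equation}
|g(\mathcal S)|\le\prod_{(j,r)\in\mathcal S}(e^{\beta_r}-1),\qquad\beta_r=C_1\tau|\lambda|We^{-\mu r}.
\end{equation}
Call two labels adjacent if their sets $B_{jr}$ intersect. Operators on disjoint sets commute, and $\ket{T_{n-1}}$ is a product state. Therefore $g(\mathcal S)$ factorizes over the connected components of $\mathcal S$. The union of the $B_{jr}$ in one component is an arc $\Gamma$, possibly the whole ring. Let $\zeta(\Gamma)$ be the sum of $g(\mathcal S)$ over connected $\mathcal S$ with union $\Gamma$. Then $f(\lambda)$ has the form of $\mathcal Z$ in (ii).

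Every such $\mathcal S$ satisfies $|\Gamma|\le\sum_{(j,r)\in\mathcal S}(2r+1)$, and all its labels have $j\in\Gamma$. Summing over all nonempty sets of such labels gives
\begin{equation}
|\zeta(\Gamma)|\le e^{-\mu|\Gamma|/4}\big(e^{\delta|\Gamma|}-1\big),\qquad
\delta=\sum_{r\ge0}(e^{\beta_r}-1)\,e^{\mu(2r+1)/4}.
\end{equation}
The series for $\delta$ converges, and $\delta\to0$ as $|\lambda|W\to0$. At most $m$ arcs of size $m$ contain a given site. The criterion (ii) thus holds with $\alpha=\mu/8$ whenever
\begin{equation}
\sum_{m\ge1}m\,e^{-\mu m/8}(e^{\delta m}-1)\le\mu/8 .
\end{equation}
Choose $W_0>0$ so that this is true for $|\lambda|W\le2W_0$. On this disk, $\ln f(\lambda)=\sum_{k\ge1}b_k\lambda^k$ is analytic and bounded by $\mu L/8$. Cauchy's estimate gives $|b_k|\le(\mu L/8)(W/2W_0)^k$.

The first coefficient is $b_1=-i\int_0^\tau\bra{T_{n-1}}\tilde V(t)\ket{T_{n-1}}dt$. The Hermitian operator $\hat V$ contributes only to its imaginary part, so $|{\rm Re}\,b_1|\le\tau LW'$. For $W\le W_0$, summing the remaining coefficients gives
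\begin{equation}
-\ln|f_n|\le\tau LW'+\frac{\mu L}{16}\frac{W^2}{W_0^2}.
\end{equation}
Together with Eq.~\eqref{normU}, this yields $\eta\le4\tau LW'+\mu LW^2/(8W_0^2)$. This is Eq.~\eqref{etabound}, including its version for diagonal $\hat V$. $\square$

\section*{SIV. Strictly periodic pumping}

We prove Eq.~\eqref{genB}, and may assume $\eta<\infty$. Let $\hat V$ be diagonal and all $\theta_n=0$. Then $\hat U_n$ is unitary and independent of $u$, and every $z_n$ equals $z(u)=(1-u)/(1+u)$. Extend $\ket{\phi_N}$ to complex $z$ and set $v(z)=-\ln\|\phi_N(z)\|^2$. On the unit disk, $v$ is superharmonic and nonnegative, with $v(0)=N\eta$. Summing Eq.~\eqref{loss} over $n$ gives
\begin{equation}\label{sumloss}
1-\bar A_N(u)=\frac{2}{NL}\sum_{n=1}^N\avg{\hat d_n}\le\frac{v(z(u))}{\kappa NL}\le\frac{v(z(u))}{uNL}.
\end{equation}
It therefore suffices to show that
\begin{equation}\label{radial}
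\int_0^{u_0}u\,v(z(u))\,du\le u_0\,v(0).
\end{equation}

By the Riesz decomposition theorem~\cite{Ransford}, a nonnegative superharmonic function on the disk has the form
\begin{equation}
v(z)=h(z)+\int G(z,w)\,dm(w),\qquad G(z,w)=\ln\Big|\frac{1-\bar wz}{z-w}\Big|,
\end{equation}
with $h\ge0$ harmonic and $m$ a positive measure. We check Eq.~\eqref{radial} for $h$ and for each $G(\cdot,w)$.

Harnack's inequality gives $h(z)\le h(0)(1+z)/(1-z)=h(0)/u$, which settles the first case.

For the second, note that $|1-\bar wz|^2=|z-w|^2+(1-z^2)(1-|w|^2)$ for $0<z<1$. Hence $G(z,w)\le G(z,|w|)$, as in Beurling's projection argument~\cite{Ransford}. Writing $|w|=(1-\xi)/(1+\xi)$, we have
\begin{equation}
G(z(u),|w|)=\ln\Big|\frac{u+\xi}{u-\xi}\Big|,\qquad G(0,w)=\ln\frac{1+\xi}{1-\xi}\ge2\xi .
\end{equation}
Direct integration gives
\begin{equation}
\int_0^{u_0}u\ln\Big|\frac{u+\xi}{u-\xi}\Big|\,du
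=\xi u_0+\frac{u_0^2-\xi^2}{2}\ln\Big|\frac{u_0+\xi}{u_0-\xi}\Big|\le2\xi u_0\le u_0\,G(0,w).
\end{equation}
In the first inequality, the logarithmic term is nonpositive if $\xi\ge u_0$. If $\xi<u_0$, it is at most $\xi u_0$, because $(1-t^2)\,{\rm artanh}\,t\le t$ for $t=\xi/u_0$. This proves Eq.~\eqref{radial}, and hence Eq.~\eqref{genB}.

Finally, at fixed $u$ the vector $\ket{\phi_{2k}}$ is the $k$th power of a fixed invertible matrix applied to $\ket{\Zt}$. So $v(z(u))/N$ converges as $N\to\infty$. Fatou's lemma carries Eq.~\eqref{radial} over to the limit, and Eq.~\eqref{sumloss} then gives the statement for $\liminf_N\bar A_N$. $\square$

\section*{SV. Static pumping}

For comparison, let $\hat V$ be diagonal and evolve $\ket{\Zt}$ with the static Hamiltonian $\hat H(u)+\lambda\hat V$, where $0<u<1$. We show that the imbalance $I_\lambda(t)$ at the revival times $t=m\pi$ obeys
\begin{equation}\label{static}
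\frac12\int_{-1}^1I_\lambda(t)\,d\lambda\ge1-\frac{\pi Wt}{\kappa}
\end{equation}
for all $W$ and all even $L\ge4$.

Let $\ket{\chi}=e^{-it(\hat H_0+\lambda\hat V)}\ket{\Zt}$ and $f(\lambda)=\avg{\Zt|\chi}$. The physical state is $e^{-\kappa\hat x}\ket\chi$. For real $\lambda$,
\begin{equation}\label{staticloss}
2\kappa\avg{\hat x}\le\ln\avg{e^{2\kappa\hat x}}=-\ln\|e^{-\kappa\hat x}\chi\|^2\le-\ln|f(\lambda)|^2 .
\end{equation}
The function $f$ is entire, $f(0)=1$ by Theorem~1, and $|f(\lambda)|\le e^{K|{\rm Im}\,\lambda|}$ with $K=tWL$. Thus $e^{\pm iK\lambda}f(\lambda)$ is bounded in the upper or lower half-plane, respectively. Poisson's inequality for bounded analytic functions gives, for $y>0$,
\begin{equation}
\ln|f(\pm iy)|-Ky\le\frac y\pi\int_{-\infty}^\infty\frac{\ln|f(\lambda)|}{\lambda^2+y^2}\,d\lambda .
\end{equation}
Add the two inequalities, divide by $y$, and let $y\to0$. Since $\ln|f(iy)f(-iy)|=O(y^2)$ and $|f|\le1$ on the real axis, monotone convergence gives
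\begin{equation}
\int_{-1}^1\big(-\ln|f|^2\big)\,d\lambda\le\int_{-\infty}^\infty\frac{-\ln|f|^2}{\lambda^2}\,d\lambda\le2\pi K .
\end{equation}
Combining this with Eq.~\eqref{staticloss} proves Eq.~\eqref{static}. $\square$

This bound deteriorates linearly in time, whereas those of Theorem~2 for alternating pumping do not depend on time.

\end{document}
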